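\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\DeclareMathOperator{\frat}{Frat}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\perm}{Sym}
\DeclareMathOperator{\psl}{PSL}
\DeclareMathOperator{\psu}{PSU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\der}{Der}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inv}{inv}
\newcommand{\gen}[1]{\left\langle#1\right\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{con}{Conjecture}

\begin{document}
\title[Generating graphs with a forbidden subgraph]{The structure of finite groups whose\\ generating graph has a forbidden subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
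Let $\Gamma(G)$ be the generating graph of a $2$-generated finite group $G$. We prove that if $\Gamma(G)$ has no induced $5$-cycle, in particular if it is perfect or a cograph, then $G$ has a soluble normal subgroup whose index is bounded by an absolute constant. We also determine the graphs whose exclusion from $\Gamma(G)$ bounds the ranks of the composition factors of $G$: they are exactly the $3$-colourable graphs. Every finite graph is an induced subgraph of the generating graph of every simple group of large enough rank. Finally, excluding any bipartite graph bounds the number of non-Frattini chief factors.
\end{abstract}

\maketitle

\section{Introduction}

The generating graph $\Gamma(G)$ of a finite group $G$ has vertex set $G$, two distinct elements being adjacent when they generate $G$. Much of the work on this graph concerns its global properties. The identity is its only isolated vertex when $G$ is non-abelian simple \cite{gk}, and more generally when all proper quotients of $G$ are cyclic \cite{bgh}. Its non-isolated vertices induce a connected graph when $G$ is soluble \cite{cl} or is a large almost simple group \cite{ln2}. Here we are interested in a local question. Call a graph \emph{$X$-free} if it has no induced subgraph isomorphic to $X$. What does the assumption that $\Gamma(G)$ is $X$-free tell us about $G$?

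This question was studied by Lucchini and Nemmi \cite{ln}, mainly for two classes of graphs. The \emph{cographs} are the graphs without an induced path on four vertices. The \emph{perfect} graphs are those in which each induced subgraph has equal clique and chromatic numbers. A graph in either class has no \emph{$5$-hole}, that is, no induced cycle $C_5$. Lucchini and Nemmi classified the soluble groups for which $\Gamma(G)$ is a cograph, and the nilpotent and dihedral groups for which it is perfect. They made three conjectures on insoluble groups: the generating graph of a non-abelian simple group is never perfect; it always has a $5$-hole; and a $2$-generated group whose generating graph is a cograph is soluble. They verified the first two for the alternating groups, for several families of groups of Lie type of rank one, and for most sporadic groups.

Our first result applies to all $2$-generated finite groups.

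\begin{thm}\label{main}
There is an absolute constant $c$ with the following property. If $G$ is a $2$-generated finite group and $\Gamma(G)$ has no $5$-hole, then $G$ has a soluble normal subgroup of index at most $c$.
\end{thm}

\begin{cor}
A $2$-generated finite group whose generating graph is perfect, or is a cograph, has soluble radical of index at most $c$. In particular only finitely many $2$-generated finite groups with trivial soluble radical have a perfect generating graph.
\end{cor}

Thus the first two conjectures have at most finitely many exceptions, and the third holds up to bounded index. Theorem \ref{main} cannot be reduced to simple or monolithic groups by passing to quotients, because $5$-holes need not lift. For instance, if $m$ is a product of three distinct odd primes, then the dihedral group of order $4m$ has a perfect generating graph, while the generating graph of its quotient of order $2m$ has a $5$-hole \cite{ln}.

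We next allow $X$ to be arbitrary. By the \emph{rank} of a non-abelian simple group we mean its degree if it is alternating, and its untwisted Lie rank if it is of Lie type. The finitely many other or ambiguous cases may be given rank $0$. Cameron \cite[Theorem 5.7]{cam} embedded each finite graph in the generating graph of a suitably chosen alternating group. In fact large rank is all that is needed.

\begin{thm}\label{universal}
Every finite graph is an induced subgraph of $\Gamma(S)$ for all finite simple groups $S$ of sufficiently large rank.
\end{thm}

For groups that are not simple there is an obstruction: if $G$ maps onto $C_2\times C_2$, then $\Gamma(G)$ is $3$-colourable. The next theorem shows that every graph escaping this obstruction restricts the structure of $G$. We write $\delta(G)$ for the largest size of a crown-based power that is a quotient of $G$ (see Section \ref{crowns}).

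\begin{thm}\label{three}
The following conditions on a finite graph $X$ are equivalent.
\begin{enumerate}
\item $X$ is $3$-colourable.
\item The non-abelian composition factors of the $2$-generated finite groups $G$ with $\Gamma(G)$ $X$-free have bounded rank.
\item $\delta(G)$ is bounded on the $2$-generated finite groups $G$ with $\Gamma(G)$ $X$-free.
\end{enumerate}
\end{thm}

One cannot replace rank by order in (2), even when $X$ is a matching (Remark \ref{sharp}). For bipartite graphs, however, there is a further restriction.

\begin{thm}\label{bip}
Let $X$ be a finite bipartite graph. If $G$ is a $2$-generated finite group and $\Gamma(G)$ is $X$-free, then the number of non-Frattini factors in a chief series of $G$ is bounded in terms of $X$.
\end{thm}

This fails for $X=C_5$, since all dihedral groups of even degree have perfect generating graphs \cite{ln}.

Section \ref{mono} deals with monolithic groups. To make two elements non-adjacent we let them fix a common point of a permutation representation, an idea taken from \cite{cam} and \cite{ln}. We then prove that random elements subject to such constraints still generate, building on the theorem of Lucchini and Morini \cite{lm}. In Section \ref{crowns} we pass to arbitrary groups through the theory of crowns, which was applied to connectivity in \cite{cl,ln2}. The main point is a dichotomy. An induced subgraph can be lifted through a crown of bounded size, provided that it has a special form modulo a subgroup of bounded index. A crown of large size, on the other hand, produces every small $3$-colourable graph by itself. The remaining proofs are completed in Sections \ref{perfect} and \ref{other}.

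We use the classification of the finite simple groups. Our estimates are asymptotic, and we do not obtain a value for $c$. In particular the following statement, which would imply all three conjectures of \cite{ln}, is not proved here.

\begin{con}
Theorem \ref{main} holds with $c=1$.
\end{con}

\section{Monolithic groups}\label{mono}

We first fix some terminology. A map $f$ from the vertices of a graph $X$ to a group $G$ is a \emph{morphism} if $\gen{f(u),f(v)}=G$ for each edge $uv$. It is a \emph{realization} if moreover $\gen{f(u),f(v)}\ne G$ for each \emph{non-edge} $uv$, that is, each pair of distinct non-adjacent vertices. A morphism that lifts a realization in a quotient of $G$ is again a realization.

Call $X$ \emph{twin-free} if for any two vertices some third vertex is adjacent to exactly one of them. A realization of a twin-free graph is injective, so it embeds $X$ in $\Gamma(G)$ as an induced subgraph. The graph $C_5$ is twin-free. Any graph becomes twin-free if we attach a path of length $3$ at each vertex, and this preserves $2$- and $3$-colourability. So in all our theorems it suffices to construct realizations.

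A \emph{triangle} of $G$ is a generating triple $(t_1,t_2,t_3)$ with $t_1t_2t_3=1$. If $G$ is $2$-generated, then generating pairs of a quotient lift to generating pairs of $G$ \cite{ga}, and hence so do triangles. Given a proper colouring $\chi$ of $X$ with colours $1,2,3$, a triangle defines the morphism $v\mapsto t_{\chi(v)}$. A map $X\to G$ is \emph{triangular modulo} a normal subgroup $K$ if the induced map to $G/K$ is of this form.

In the rest of this section $S$ is a non-abelian simple group and $L$ is a group whose unique minimal normal subgroup is $N=S_1\times\dots\times S_n\cong S^n$. We regard $L$ as a subgroup of $\aut S\wr\perm(n)$ and fix $a,b$ with $\gen{a,b}N=L$. All estimates are uniform in $L$, $a$ and $b$. An \emph{$S$-space} is an $(\aut S)$-set $\Omega$ on which $S$ is transitive. Then $L$ acts on $\Omega^n$ with $N$ transitive. Hence, if $|\Omega|>1$, two elements with a common fixed point in $\Omega^n$ do not generate $L$.

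\subsection{Random generation}
Let $x=(x_1,\dots,x_n)\sigma\in aN$ and $y=(y_1,\dots,y_n)\tau\in bN$. Their \emph{Schreier graph} is the connected graph on $\{1,\dots,n\}$ with edges $i\to i\sigma$ labelled $x_i$ and edges $i\to i\tau$ labelled $y_i$. Each label lies in a coset of $S$ determined by $aN$ and $bN$. Map the free group $F$ of rank $2$ onto $\gen{x,y}$, and let $F_1$ be the stabilizer of $1$. The action on $S_1$ gives $\rho\colon F_1\to\aut S$, which is computed by multiplying labels along closed walks. The almost simple group $A=\rho(F_1)S$ is the group induced by $N_L(S_1)$, so it does not depend on $x,y$.

\begin{lemma}\label{diag}
Suppose that the $2n$ labels are independent, each being uniform on a coset of a subgroup of $S$ of order at least $\kappa\ge2$. The probability that $\rho(F_1)=A$ and $\gen{x,y}\neq L$ is $0$ if $n=1$, and otherwise is at most
\[
\frac{n^2|\aut S|}{\kappa^{n+1}}+n\max_{2\le k\le n}\min\left\{\frac{|\aut S|^{n/k+1}}{\kappa^{n+1}},\ \left(\frac{|\aut S|}{\kappa^{n/k}}\right)^{k-1}\right\}.
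\]
\end{lemma}

\begin{proof}
The case $n=1$ is clear. Conditioning on the labels of a spanning tree, we see that $\rho$ equals a given homomorphism with probability at most $\kappa^{-n-1}$. Assume that $\rho(F_1)=A$ and $D=\gen{x,y}\cap N\ne N$. The projection of $D$ to $S_1$ is normal in $A$, so either $D=1$ or $D$ is subdirect in $N$.

If $D=1$, then $\rho$ factors through an epimorphism $N_L(S_1)/N\to A$. Its kernel is the centralizer of a non-abelian factor in a fixed chief series of $N_L(S_1)/N$. As $\out S$ is soluble, there are at most $\log_2(n!)\le n^2$ such factors. Each kernel allows at most $|\aut S|$ epimorphisms. This gives the first term.

Otherwise $D$ is a product of full diagonal subgroups, and the support of one of them contains $1$ and some $j\ne1$. Fix $j$, let $B$ be the smallest block of imprimitivity containing $1$ and $j$, and put $k=|B|$. The projections $D_{B'}$ of $D$ to the translates $B'$ of $B$ are full diagonal subgroups, permuted by $x$ and $y$. The stabilizer of $B$ in $F$ is free of rank $n/k+1$, and its action on $D_B\cong S_1$ extends $\rho$. So there are at most $|\aut S|^{n/k+1}$ possibilities for $\rho$, which gives the first expression in the minimum.

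For the second, there are $|\aut S|^{k-1}$ choices for $D_B$. Such a choice and the labels along a spanning tree of the quotient graph on the blocks determine every $D_{B'}$. Each of the other $n/k+1$ edges of that graph must carry a given diagonal subgroup to a given one. Its $k$-tuple of labels is uniform on a coset of a product $K_1\times\dots\times K_k\le S^k$. A full diagonal subgroup is self-normalizing and meets this product in at most $|K_1|$ elements. So each of these edges succeeds with probability at most $\kappa^{1-k}$.
\end{proof}

Put $\epsilon(S)=2q^{-r/2}$ if $S$ is of Lie type of rank $r$ over $\mathbb F_q$. For $S=A_\ell$ put $\epsilon(S)=c_0/\ell$, where $c_0$ is a sufficiently large absolute constant.

\begin{lemma}\label{uniform}
If $|S|$ is large enough, a uniformly random pair in $aN\times bN$ fails to generate $L$ with probability at most $\epsilon(S)^n$.
\end{lemma}

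\begin{proof}
Let $\zeta=\sum|A:M|^{-1}$, the sum being over the conjugacy classes of core-free maximal subgroups of $A$. Given the labels of a spanning tree, $\rho(F_1)$ is generated by $n+1$ independent uniform elements of cosets of $S$. So $\rho(F_1)\ne A$ with probability at most $\sum|A:M|^{-n}\le\zeta^n$.

The sum has $O((\log|A|)^3)$ terms \cite[Theorem 1.3]{glt}. For large $S$ of Lie type each index is at least $q^r$ \cite[\S\S5.2, 5.3]{kl}, whence $\zeta\le q^{-r/2}$. For large $S=A_\ell$ the intransitive subgroups contribute $O(1/\ell)$ and the others have index at least $2^{\ell/2}$, whence $\zeta=O(1/\ell)$. Finally $|\aut S|\le|S|^{1.1}$ for large $S$, so Lemma \ref{diag} with $\kappa=|S|$ bounds the remaining probability by $|S|^{-n/3}$.
\end{proof}

An $S$-space $\Omega$ is \emph{$Q$-dense} if, in every coset of $S$ in $\aut S$, the proportion of elements having a fixed point is at least $1/Q$. This holds if $S$ has at most $Q$ orbits on $\Omega^2$. Indeed, on each coset the number of fixed points then has mean $1$ and second moment at most $Q$, and the Cauchy--Schwarz inequality applies.

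Let $\Omega$ be $Q$-dense and $g\in L$. An element of $gN$ fixes a point of $\Omega^n$ exactly when the product of its labels along each cycle fixes a point of $\Omega$. So such elements form a proportion at least $Q^{-n}$ of $gN$. Choose one of them, $x$, uniformly, and then choose a fixed point $\omega$ of $x$ uniformly. By $N$-invariance, $\omega$ is uniform on $\Omega^n$. A random element with the conditional distribution of $x$ given $\omega$ will be called a \emph{random element of $gN$ attached to $\omega$}. It fixes $\omega$.

\begin{lemma}\label{largeS}
Let $|S|$ be large enough and let $\Omega_1,\Omega_2$ be $Q$-dense $S$-spaces. Let $(\alpha_i,\beta_i)$, $1\le i\le n$, be independent random elements of $\Omega_1\times\Omega_2$, each taking any value with probability at most $Q/|\Omega_1||\Omega_2|$. Given these, let $x\in aN$ and $y\in bN$ be independent and attached to $(\alpha_i)_i$ and $(\beta_i)_i$. Then $\gen{x,y}\ne L$ with probability at most $(Q^3\epsilon(S))^n$.
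\end{lemma}

\begin{proof}
If the pairs $(\alpha_i,\beta_i)$ were uniform, $(x,y)$ would take any value with probability at most $Q^{2n}/|N|^2$. The actual distribution increases this by a factor at most $Q^n$. Now apply Lemma \ref{uniform}.
\end{proof}

When $S$ is fixed and $n$ grows, the loss of a constant factor in each coordinate is too expensive, and we need another argument.

\begin{lemma}\label{fixedS}
Fix $S$ and two $S$-spaces $\Omega_1,\Omega_2$ on which $S$ has non-trivial point stabilizers. Fix an $S$-invariant probability distribution on $\Omega_1\times\Omega_2$ with support $\mathcal O$. Assume that for each $\alpha\in\Omega_1$ the stabilizers $S_\beta$ with $(\alpha,\beta)\in\mathcal O$ generate $S$, and assume the same with $\Omega_1$ and $\Omega_2$ exchanged.

Take $n$ independent samples $(\alpha_i,\beta_i)$. Given these, choose independently a uniform element $x$ of $aN$ fixing $(\alpha_i)_i$ and a uniform element $y$ of $bN$ fixing $(\beta_i)_i$. Then the probability that $\gen{x,y}=L$ tends to $1$ as $n\to\infty$.
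\end{lemma}

\begin{proof}
Given the samples, Lemma \ref{diag} applies with $\kappa=2$. Its bound tends to $0$: use the first expression in the minimum if $k\ge\sqrt n$, and the second otherwise. It remains to show that $\rho(F_1)\neq A$ with probability tending to $0$.

Fix $\alpha\in\Omega_1$ and $\beta\in\Omega_2$, and put $K_1=S_\alpha$, $K_2=S_\beta$. Conjugating by $N$, we may assume that $\alpha_i=\alpha$ for all $i$. Choose $t_i\in S$ uniformly subject to $\beta_i=\beta^{t_i}$. Then $y=z^{(t_1,\dots,t_n)}$, where $z$ is uniform among the elements of $bN$ fixing $(\beta,\dots,\beta)$. The $t_i$ and the labels of $x$ and $z$ are all independent, and these labels are uniform on cosets of $K_1$ and $K_2$ respectively. The $t_i$ have a common distribution, whose support $T$ satisfies
\[
K_2TK_1=T,\qquad \gen{K_2^t\mid t\in T}=S=\langle K_1^{t^{-1}}\mid t\in T\rangle.
\]
Let $\eta>0$ be the least probability of an element of $T$.

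If $\rho(F_1)\ne A$, then $\rho(F_1)$ lies in a core-free maximal subgroup of $A$. It is a standard consequence of the solubility of $\out S$ that such a subgroup meets $S$ non-trivially. So $\rho(F_1)$ normalizes a subgroup $1<H_1<S$. Transporting $H_1$ along the Schreier graph, we obtain subgroups $1<H_i<S$ such that $x$ normalizes $\prod H_i$ and $z$ normalizes $\prod J_i$, where $J_i^{t_i}=H_i$.

Fix $H_1$ and reveal the random variables gradually. To \emph{open} a cycle of $\sigma$, or of $\tau$, means to reveal the labels of $x$, or of $z$, along it. First open the $\sigma$-cycle through $1$. At each step choose a point $i$ on an open cycle such that $t_i$ is still hidden, reveal $t_i$, and open the other cycle through $i$ if necessary. There are $n$ steps, by connectedness. Throughout, $H_i$ is determined on the open $\sigma$-cycles and $J_i$ on the open $\tau$-cycles. We claim that each step contradicts the existence of the subgroups with conditional probability at least $\eta/2$.

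Suppose that both cycles through $i$ are already open. If $J_i^t=H_i$ for all $t\in T$, then $K_2$ normalizes $J_i$, so every $K_2^t$ with $t\in T$ normalizes $H_i$. This is impossible, as $S$ is simple. Thus $J_i^{t_i}\ne H_i$ with probability at least $\eta$.

Suppose that only the $\sigma$-cycle is open. With probability at least $\eta$ the group $K_2^{t_i}$ does not normalize $H_i$, that is, $K_2$ does not normalize $J_i$. The product of the labels of $z$ around the $\tau$-cycle from $i$ is uniform on a coset of $K_2$. It then normalizes $J_i$ with probability at most $1/2$. The remaining case is symmetric, and the claim follows.

Hence each of the boundedly many choices of $H_1$ survives with probability at most $(1-\eta/2)^n$.
\end{proof}

Lemma \ref{uniform} and Lemma \ref{fixedS}, the latter with $|\Omega_1|=|\Omega_2|=1$, recover the result of \cite{lm} that a uniformly random pair in $aN\times bN$ generates $L$ with probability tending to $1$ as $|N|\to\infty$.

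\subsection{Simple factors of large rank}
Let $S$ be alternating of degree $\ell$, or classical over $\mathbb F_q$ with natural module of dimension $\ell>8$. We define a set $\Delta$ with a relation of orthogonality.
\begin{itemize}
\item For $A_\ell$, $\Delta$ is the set of points, and orthogonal means distinct.
\item For $\psl_\ell(q)$, $\Delta$ is the set of pairs $(P,H)$ consisting of a $1$-space and a complementary hyperplane. Two pairs $(P,H)$, $(P',H')$ are orthogonal if $P\le H'$ and $P'\le H$.
\item Otherwise $\Delta$ is the set of hyperbolic planes, with the usual orthogonality. Odd-dimensional orthogonal groups in characteristic $2$ are regarded as symplectic.
\end{itemize}
The group $\aut S$ acts on the set $\Delta_s$ of $s$-tuples of pairwise orthogonal elements of $\Delta$. Here $\Delta_0$ is a single point.

\begin{lemma}\label{tuples}
For each $h$ there is a constant $C$ such that the following holds for large $\ell$, with $Q=C$ in the alternating case and $Q=q^C$ in the classical case. If $s+t\le h$, then $\Delta_s$ is a $Q$-dense $S$-space and $|\Delta_s||\Delta_t|\le Q|\Delta_{s+t}|$.
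\end{lemma}

\begin{proof}
The alternating case is clear. In the classical case let $I_\ell$ be the full isometry group, or the general linear group, and let $Y\le I_\ell$ be the quasisimple group corresponding to $S$. By Witt's lemma $I_\ell$ is transitive on $\Delta_s$. A stabilizer contains $I_{\ell-es}$, where $e=1$ in the linear case and $e=2$ otherwise. This subgroup supplements $Y$ for large $\ell$, so $S$ is transitive.

An element of $\Delta_s^2$ is specified by a list of $4s$ vectors, or of $2s$ vectors and $2s$ functionals. The $I_\ell$-orbit of such a list is determined by its linear relations and by the values of the forms, or of the pairing, on it. As $|I_\ell:Y|\le 2(q+1)$, there are $q^{O(s^2)}$ orbits of $S$ on $\Delta_s^2$.

Finally $|\Delta_s|=|I_\ell|/(|I_e|^s|I_{\ell-es}|)$. For each type of form, $\log_q|I_\ell|$ differs by $O(1)$ from a quadratic polynomial in $\ell$. So $\log_q(|\Delta_s||\Delta_t|/|\Delta_{s+t}|)$ is bounded in terms of $h$.
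\end{proof}

\begin{prop}\label{rank}
Let $X$ be a finite graph. If the rank of $S$ is large enough in terms of $X$, then every morphism $X\to L/N$ lifts to a realization $X\to L$.
\end{prop}

\begin{proof}
Let $X$ have $h$ non-edges. For each coordinate $i$ choose, independently and uniformly, an element $(\omega_{e,i})_e$ of $\Delta_h$ indexed by the non-edges $e$. If a vertex $v$ lies on $s(v)$ non-edges, the entries indexed by these give a point $\omega_v\in\Delta_{s(v)}^n$. Given these points, choose the elements $f(v)$ independently, with $f(v)$ in the prescribed coset of $N$ and attached to $\omega_v$.

If $e=uv$ is a non-edge, then $f(u)$ and $f(v)$ both fix $(\omega_{e,i})_i\in\Delta^n$, so they do not generate. If $uv$ is an edge, then in each coordinate $(\omega_u,\omega_v)$ is uniform on $\Delta_{s(u)+s(v)}$. By Lemmas \ref{largeS} and \ref{tuples}, $f(u)$ and $f(v)$ fail to generate with probability at most $(Q^3\epsilon(S))^n$. This tends to $0$ as the rank grows, uniformly in $q$ and $n$.
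\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
Apply Proposition \ref{rank} with $L=N=S$.
\end{proof}

\section{Crowns}\label{crowns}

From now on $L$ is a monolithic primitive group whose socle $N$ may also be abelian; we include the groups of prime order. Its \emph{crown-based power of size $k$} is
\[
L_k=\{(l_1,\dots,l_k)\in L^k\mid l_1N=\dots=l_kN\}.
\]
It has socle $N^k$, and we identify $L_k/N^k$ with $L_0=L/N$. A pair of elements of $L_k$ that generates modulo $N^k$ is a list of $k$ pairs in $aN\times bN$, where $\gen{a,b}N=L$. We call these pairs its \emph{rows}. We recall the criteria for it to generate $L_k$ (see \cite[Section 2]{dvl}).

If $N=S^n$ is non-abelian, let $C$ be the group of automorphisms of $L$ acting trivially on $L/N$. The pair generates if and only if each row generates $L$ and no two rows are $C$-conjugate. The group $C$ embeds in $\aut N$. Its image in $\out S\wr\perm(n)$ centralizes a subgroup that is transitive on the coordinates, so
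\begin{equation}\label{C}
|C:N|\le n|\out S|.
\end{equation}

If $N=V$ is abelian, write $L=V\rtimes H$ with $a,b\in H$. Dimensions will be taken over $\End_H(V)\cong\mathbb F_q$. Let $w\mapsto\bar w$ be the epimorphism $F\to H$ given by $a,b$. Its lifts to $L$ are the maps $w\mapsto\bar w\,\omega(w)$ with $\omega\in W=\der(F,V)\cong V^2$, so rows are elements of $W$. The pair generates if and only if its rows are linearly independent modulo $Z=\der(H,V)$. Put $m=\dim W/Z$. By the theorem of Guralnick and Hoffman \cite{gh} we have $\dim H^1(H,V)\le\frac12\dim V$, and therefore
\begin{equation}\label{m}
q^m\ge|V|^{1/2}.
\end{equation}
In both cases, $k\le|N|^2$ whenever $L_k$ is $2$-generated.

\subsection{Crown-based powers}

\begin{lemma}\label{lift}
Fix a finite graph $X$ and an integer $d$. If $|N|$ is large enough, $0\le j<k\le d$ and $L_k$ is $2$-generated, then every morphism $X\to L_j$ lifts to a morphism $X\to L_k$.
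\end{lemma}

\begin{proof}
We may assume that $k=j+1$. Choose the new coordinate of each vertex independently and uniformly in its coset of $N$. It suffices to show that a given edge fails with probability tending to $0$. For non-abelian $N$, the new row generates $L$ with probability tending to $1$. It is conjugate to an old row with probability at most $d|C|/|N|^2$, which tends to $0$ by \eqref{C}. For abelian $N$ the probability of failure is $q^{j-m}$. Since $j<k\le m$, we have $m\le(d+1)(m-j)$. So $q^{j-m}\le|N|^{-1/(2d+2)}$ by \eqref{m}.
\end{proof}

For large $k$ random choices no longer work, since the rows may have to exhaust the $C$-orbits of generating pairs, or a basis of $W/Z$. Instead we start from a triangle and destroy the unwanted edges by local changes.

\begin{prop}\label{big}
For each $3$-coloured graph $X$ there is an integer $d$ such that, if $k\ge d$ and $L_k$ is $2$-generated, then $X$ has a realization in $L_k$ that is triangular modulo $N^k$.
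\end{prop}

\begin{proof}
Call a non-edge \emph{mixed} if its ends have different colours, and let $h$ be the number of mixed non-edges. We write each of them as $uv$ with $\chi(v)\equiv\chi(u)+1\pmod 3$. Note that $|N|$ is large when $k$ is.

\medskip
\noindent a) \emph{$N=S^n$ is non-abelian.} Fix a triangle of $L/N$ and let $\mathcal T$ be the set of triples in $L$ that lift it and have product $1$. Any two entries determine a member of $\mathcal T$. As the triangle lifts to $L_k$, there are at least $k$ orbits of $C$ on the triangles in $\mathcal T$.

Given a mixed non-edge $uv$, denote members of $\mathcal T$ by their entries in positions $\chi(u),\chi(v)$. For $(x,y)\in\mathcal T$ and involutions $s,s'\in N$, consider the eight triples
\begin{equation}\label{eight}
(x,y),\ (xs,y),\ (x,sy),\ (xs,sy),\ (xs',y),\ (x,s'y),\ (xs',s'y),\ (xs,s'y).
\end{equation}
We claim that for large $|N|$ we can choose one such list for each mixed non-edge so that all $8h$ triples are triangles, in distinct $C$-orbits.

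Assume the claim, and let $k>8h$. Add further triangles to obtain $k$ triangles in distinct orbits. These are the coordinates of a triangle of $L_k$, which defines a morphism $f$. For each mixed non-edge $uv$ modify $f$ as follows:
\begin{itemize}
\item multiply $f(u)$ on the right by $s$ in the coordinates corresponding to $(x,y)$, $(xs,y)$, $(x,sy)$, $(xs,sy)$;
\item multiply $f(v)$ on the left by $s'$ in the coordinates corresponding to $(x,y)$, $(xs',y)$, $(x,s'y)$, $(xs',s'y)$.
\end{itemize}
The remaining entries of the first four triples are $(xy)^{-1}$, $(xsy)^{-1}$, $(xsy)^{-1}$, $(xy)^{-1}$. So if $w\neq v$ and $\chi(w)\ne\chi(u)$, the first change merely permutes four rows of $(f(u),f(w))$. The same holds for the second change, with $u$ and $v$ exchanged. (This is the switching of a $2\times2$ subsquare in a Latin square.) Thus $f$ remains a morphism. But $(f(u),f(v))$ now has the row $(xs,s'y)$ twice, in the first and last coordinates of \eqref{eight}, so it does not generate. Two vertices of the same colour agree in an unmodified coordinate, and $L$ is not cyclic. Hence $f$ is a realization.

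To prove the claim, choose the pairs $(x,y)$ uniformly and independently, and choose the involutions independently of them. Each triple is then uniform in $\mathcal T$, so it is a triangle with probability tending to $1$. Triples from different lists are conjugate with probability at most $|C|/|N|^2$. It remains to consider two triples in one list. It suffices to treat the case $|S|\to\infty$, and the case where $S$ is fixed and $n\to\infty$. Write $\cl(S)$ and $\inv(S)$ for the numbers of conjugacy classes and of involutions of $S$. For $g=(g_1,\dots,g_n)\pi\in\aut N$, the mean of $|C_N(g')|$ over $g'\in gN$ is at most $\cl(S)^\nu$, where $\nu$ is the number of cycles of $\pi$. This follows by applying the orbit-counting lemma to each cycle.

Suppose that $|S|\to\infty$. Take $s,s'$ to be independent uniform involutions of $N$. If both triples lie in one of the two groups of four used above, we may rename the variables so that one of them is $(x,y)$. Then, in every case, one of $s,s'$ has the following property: as it varies, one triple stays fixed, while the other takes distinct values and keeps one of its three entries $g$ fixed. The triples with this entry in a given $C$-orbit number at most $|C_C(g)|\le|C:N||C_N(g)|$. As $g$ is uniform in its coset, the probability of conjugacy is at most
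\[
n|\out S|\,(\cl(S)/\inv(S))^n.
\]
This tends to $0$, because $|\out S|\cl(S)/\inv(S)\to0$. The latter is elementary for alternating groups. For groups of Lie type it follows from $\cl(S)\le15.2q^r$ \cite[Corollary 1.2]{fg} and the fact that $\inv(S)$ is at least a constant multiple of $|S|^{1/2}$ \cite[Section 4]{ls}.

Suppose that $S$ is fixed. Take $s\ne s'$ in $S_1$, so that the eight triples are distinct. The Schreier graphs of two of them differ in the labels of at most one $\sigma$-edge and one $\tau$-edge. Deleting these two edges leaves a connected graph, since they lie on edge-disjoint cycles. Suppose that $\gamma=(\gamma_1,\dots,\gamma_n)\pi\in C\setminus\{1\}$ conjugates one triple to the other. For a given $\gamma$ this has probability at most $(|C_N(\gamma)|/|N|)^2$. The permutation $\pi$ centralizes a transitive group, so if $\pi\ne1$ it has at most $n/2$ cycles and $|C_N(\gamma)|\le|S|^{n/2}$. The total contribution of such $\gamma$ is therefore at most $n|\out S|(\cl(S)/|S|)^{n/2}$.

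If $\pi=1$, then $\gamma_i^{-1}g\gamma_j=g$ for the label $g$ of each undeleted edge $i\to j$. So $\gamma_1$ and the labels of a spanning tree of undeleted edges determine all the $\gamma_i$, and these are all non-trivial. Each of the other $n-1$ undeleted edges satisfies its equation with probability at most $1/2$. The contribution is at most $2^{1-n}|\aut S|$. Both contributions tend to $0$, and the claim is proved.

\medskip
\noindent b) \emph{$N=V$ is abelian.} Let $k\ge8h+4$. Then $m\ge k$, so $\dim V>1$ and $H$ is not cyclic. For $w\in F$ put
\[
W_w=\{\omega\in W\mid\omega(w)=0\},\qquad r(w)=\dim (W_w+Z)/Z.
\]
If $x,y$ is a basis of $F$, then $W=W_x\oplus W_y$, so $r(x)+r(y)\ge m$. We also have $r(x)+r(xy^2)\ge m$. Indeed, evaluation at $x$ maps $W_{xy^2}$ onto $V(\bar y+1)$, and it maps the inner derivations onto $V(\bar x-1)$. The sum of these two subspaces is invariant under $\bar x$ and $\bar y$. It is non-zero as $H$ is not cyclic, so it equals $V$. Hence $W=W_x+W_{xy^2}+Z$.

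It follows that $F$ has a triangle $(w_1,w_2,w_3)$ with $r(w_i)\ge m/2$ for all $i$. For if $(x,y,(xy)^{-1})$ does not have this property, we may assume by cyclic symmetry that $r(x)<m/2$, and then $(xy,y,(xy^2)^{-1})$ does.

Let $p_i\colon W\to V$ be evaluation at $w_i$. For $i\ne j$ the map $(p_i,p_j)\colon W\to V^2$ is an isomorphism. For $\alpha\in V$, let $Y_i(\alpha)$ be the span of the two derivations that take the value $\alpha$ at $w_i$ and vanish at one of the other two $w_j$. We construct linear maps $p_v\colon W\to V$, one for each vertex, starting from $p_v=p_{\chi(v)}$ and $Z_0=Z$.

Let $uv$ be the $e$-th mixed non-edge, with colours $i,j$. For $\alpha,\beta\in V$ define $\alpha^*\in Y_i(\alpha)$ and $\beta^*\in Y_j(\beta)$ by $(p_i,p_j)(\alpha^*)=(\alpha,0)$ and $(p_i,p_j)(\beta^*)=(0,\beta)$. Choose $\alpha,\beta$ so that
\[
\alpha^*\notin Z_{e-1}+Y_j(\beta),\qquad \beta^*\notin Z_{e-1}+Y_i(\alpha),
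\]
and put $Z_e=Z_{e-1}+Y_i(\alpha)+Y_j(\beta)$. Such a choice exists. For random $\alpha,\beta$ the derivations $\alpha^*,\beta^*$ are independent and uniform in $W_{w_j},W_{w_i}$. As $\dim Z_{e-1}/Z\le4(e-1)$, each condition fails with probability at most $q^{4h-m/2}\le1/4$.

Take a functional $\lambda$ vanishing on $Z_{e-1}+Y_i(\alpha)$ with $\lambda(\beta^*)=1$, and a functional $\mu$ vanishing on $Z_{e-1}+Y_j(\beta)$ with $\mu(\alpha^*)=1$. Add $\lambda(\cdot)\alpha$ to $p_u$ and $\mu(\cdot)\beta$ to $p_v$.

After all $h$ steps, consider two vertices $u,w$ of different colours and write
\[
\theta_{uw}=(p_{\chi(u)},p_{\chi(w)})^{-1}\circ(p_u,p_w)=1+\nu_1+\dots+\nu_h,
\]
where $\nu_e$ is the contribution of step $e$. The map $\nu_e$ kills $Z_{e-1}$ and has image in $Z_e$. So $\theta_{uw}$ is the identity on $Z$, and $\det\theta_{uw}=\prod_e\det(1+\nu_e)$. If $uw$ is not the $e$-th mixed non-edge, then at most one of $\lambda,\mu$ occurs in $\nu_e$, and $\nu_e^2=0$. If it is, then $\nu_e=\lambda(\cdot)\alpha^*+\mu(\cdot)\beta^*$ exchanges $\alpha^*$ and $\beta^*$, so $1+\nu_e$ kills $\alpha^*-\beta^*\ne0$. Thus $\theta_{uw}$ is invertible on $W/Z$ for edges, and singular on $W/Z$ for mixed non-edges.

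Choose $\omega_1,\dots,\omega_k$, independent modulo $Z$, whose span modulo $Z$ contains a non-zero kernel vector of each of these $h$ singular maps. Define
\[
f(v)=\bar w_{\chi(v)}\cdot(p_v(\omega_1),\dots,p_v(\omega_k))\in V^k\rtimes H=L_k.
\]
The rows of $(f(u),f(w))$ are the $\theta_{uw}(\omega_l)$. So edges generate and mixed non-edges do not. Vertices of the same colour do not generate either, since $H$ is not cyclic.
\end{proof}

\subsection{Arbitrary groups}\label{arb}
For a non-Frattini chief factor $A$ of $G$, let $\delta_G(A)$ be the number of non-Frattini factors $G$-equivalent to $A$ in a chief series. Let $L_A$ be $G/C_G(A)$ if $A$ is non-abelian, and $A\rtimes G/C_G(A)$ otherwise. The number $\delta(G)$ is the largest of the $\delta_G(A)$. We need the following result.

\begin{lemma}[{\cite[Lemma 1.3.6]{be}, \cite[Proposition 11]{dl}}]\label{crown}
Let $G\ne1$ be a finite group with $\frat(G)=1$. There are a non-Frattini chief factor $A$ and normal subgroups $D,R$ such that $D\cap R=1$, $G/R\cong L_k$ and $DR/R$ is the socle of $G/R$, where $L=L_A$ and $k=\delta_G(A)$. If $HD=HR=G$ for a subgroup $H$, then $H=G$.
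\end{lemma}

In particular, two morphisms into $G/D$ and $G/R$ that agree in $G/DR\cong L/N$ have a common lift, which is a morphism into $G$.

Let $G$ be $2$-generated. Working from the bottom, construct a normal series $G=G_0>\dots>G_t=1$ in which $G_{i-1}/G_i$ is $\frat(G/G_i)$ if this is non-trivial, and is otherwise a subgroup $D$ of $G/G_i$ as in Lemma \ref{crown}. We speak of \emph{Frattini steps} and of \emph{crown steps of type $(L,k)$}. We shall pass through the steps in the order $i=1,\dots,t$.

Fix a $3$-coloured graph $X$ and an integer $d$ as in Proposition \ref{big}. Choose $B$ so that, whenever $|L|>B$, Lemma \ref{lift} holds for $d$ and all graphs with at most $3|X|$ vertices. This is possible because $|L|$ is bounded in terms of $|N|$. Let $\mathfrak V$ be the variety generated by the groups of order at most $B$, and let $K$ be the corresponding verbal subgroup of $G$. The $2$-generated groups in $\mathfrak V$ have order at most some $B'$, which depends only on $X$. In particular $|G:K|\le B'$.

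A crown step is \emph{small} if $L\in\mathfrak V$, and \emph{large} otherwise. We write $K$ also for its image in $G/G_i$.
\begin{itemize}
\item At a small step $L_k\in\mathfrak V$. So $K\le R$, and $k$ and $|N|$ are at most $B'$.
\item At a large step $|L|>B$ and $D\le K$. Indeed, otherwise a chief factor in $D$ would be $G$-isomorphic to a chief factor $A$ of $G/K$. Then $L\cong L_A$ would lie in $\mathfrak V$, by the theorem of Barnes and Kegel \cite[IV.1.5]{dh}.
\end{itemize}
A morphism into a quotient of $G$ is \emph{admissible} if it is triangular modulo the image of $K$.

\begin{lemma}\label{step}
Unless step $i$ is large with $k\ge d$, every admissible morphism into $G/G_{i-1}$, of a $3$-coloured graph with at most $3|X|$ vertices, lifts to an admissible morphism into $G/G_i$.
\end{lemma}

\begin{proof}
We may assume that $G_i=1$. Put $D=G_{i-1}$ and let $\bar f$ be the given morphism. At a large step, use Lemma \ref{lift} to lift the induced morphism from $L/N$ to $L_k=G/R$, and take the common lift with $\bar f$. It is admissible because $D\le K$.

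At any other step, lift the triangle of $G/DK$ determined by $\bar f$ to a triangle $(t_1,t_2,t_3)$ of $G/K$. The coset $\bar f(v)$ of $D$ meets the coset $t_{\chi(v)}$ of $K$; choose $f(v)$ in their intersection. The subgroup generated by an edge supplements both $D$ and $K$. Since $D=\frat(G)$ or $K\le R$, this subgroup is $G$.
\end{proof}

\begin{prop}\label{reduce}
Suppose that there is a large step, of type $(L,k)$, such that $k\ge d$ or $X$ has a realization in $L$ that is triangular modulo $N$. Then $X$ has a realization in $G$.
\end{prop}

\begin{proof}
Let step $i$ be the last such step. By Proposition \ref{big} or Lemma \ref{lift}, $X$ has a realization in $L_k$ that is triangular modulo $N^k$. Lift the corresponding triangle of $L/N$ to a triangle of $G/G_{i-1}$. The common lift of the two morphisms is a realization in $G/G_i$, and it is admissible since $D\le K$. Lemma \ref{step} applies to all later steps.
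\end{proof}

\section{Perfect graphs}\label{perfect}

By Proposition \ref{reduce}, it remains to find $5$-holes of a special form in large monolithic groups. We need one lemma for large simple groups of bounded rank, and one that holds for every simple group.

\begin{lemma}\label{borel}
Let $S$ be a sufficiently large simple group of Lie type of rank $r$. The $S$-space $\Omega$ of ordered pairs of opposite Borel subgroups is $Q$-dense, for some $Q$ depending only on $r$.
\end{lemma}

\begin{proof}
Here ``bounded'' means bounded in terms of $r$. Write $S=O^{p'}(\mathbf G^\phi)$, with $\mathbf G$ simple of adjoint type and $\phi$ a standard Steinberg endomorphism. Let $\mathbf U\mathbf T$ be the standard Borel subgroup, and put $U=\mathbf U^\phi$, $T=\mathbf T^\phi\cap S$ and $B=UT$. The stabilizer $\hat T$ of $(B,B^-)$ in $\aut S$ is generated by $\mathbf T^\phi$ and the standard field and graph automorphisms \cite[Section 2.5]{gls}. These automorphisms, like $\phi$, come from bijective endomorphisms of $\mathbf G$ that permute the positive root subgroups through symmetries of the diagram. Each orbit $I$ of these symmetries on the positive roots consists of at most three linearly independent roots.

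The terms of the lower central series of $\mathbf U$ are closed, connected and $\mathbf T$-stable, hence products of root subgroups. Refining this series, we obtain a normal series whose factors are the direct products $\mathbf X_I$ of the root subgroups in the various orbits $I$. Thus $U$ has a $\hat T$-invariant series of bounded length $l$, with factors $\mathbf X_I^\phi$.

By linear independence, $\mathbf T$ has $2^{|I|}$ orbits on $\mathbf X_I$. The stabilizers are intersections of kernels of roots, so they have boundedly many components. By the Lang--Steinberg theorem, $\mathbf T^\phi$ has boundedly many orbits on $\mathbf X_I^\phi$. As $|\mathbf T^\phi:T|\le r+1$, the number of $T$-orbits on each factor is at most some bounded $c_1$.

Let $g$ be uniform in a coset of $T$ in $\hat T$. Its expected number of fixed points on each factor is at most $c_1$. By Markov's inequality, $|C_U(g)|\le(2lc_1)^l$ with probability at least $1/2$. Each Borel subgroup of $S$ is uniquely of the form $B^{wu}$, with $w$ in the Weyl group and $u\in U\cap(B^-)^w$. The element $g$ normalizes $U$ and permutes the $B^w$. So if it fixes $B^{wu}$, then it fixes $B^w$ and centralizes $u$. Hence, with probability at least $1/2$, $g$ has at most $c_2$ fixed points on $\Omega$, where $c_2$ is bounded.

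Now count the pairs $(g,\omega)$ with $g$ in a given coset of $S$ and $\omega\in\Omega$ fixed by $g$. There are $|\Omega||T|=|S|$ of them, and in at least half of them $g$ has at most $c_2$ fixed points. So we may take $Q=2c_2$.
\end{proof}

\begin{lemma}\label{orbital}
For every non-abelian simple group $S$ there are an $S$-space $\Delta$ on which $\aut S$ is primitive, and an $S$-space $\Omega\subseteq\Delta^2$ of pairs of distinct points, such that $S$ has non-trivial stabilizers on $\Omega$.
\end{lemma}

\begin{proof}
If $\out S=1$, take any faithful primitive action. Some two-point stabilizer is non-trivial, because $S$ is neither regular nor a Frobenius group. For $S=A_\ell$ with $\ell\ne6$, use the natural action. In the other cases it suffices to find a faithful primitive action of $\aut S$ and two points whose pointwise stabilizer supplements $S$ and meets $S$ non-trivially.

Let $S$ be of Lie type, other than the Tits group. We regard $\psl_3(2)$, $A_6$, $G_2(2)'$ and ${}^2G_2(3)'$ as $\psl_2(7)$, $\psl_2(9)$, $\psu_3(3)$ and $\psl_2(8)$. Let $M$ be a maximal subgroup of $\aut S$ containing the normalizer of $B$, so that $P=M\cap S$ is a proper parabolic subgroup. Let $w_0\in S$ exchange $B$ and $B^-$. Then $M\ne M^{w_0}$, since $\gen{B,B^-}=S$. The intersection $M\cap M^{w_0}$ contains the stabilizer of $(B,B^-)$, so it supplements $S$. If $P\ne B$, then $P\cap P^{w_0}$ contains a negative root subgroup. If $P=B$, then $\aut S$ is transitive on the nodes of the twisted diagram. In that case $S$ has twisted rank one, or is $\psl_3(q)$, $\Sp_4(q)$ or $G_2(q)$ with $q>2$, and $B\cap B^-\ne1$.

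In the thirteen remaining cases $|\out S|=2$. By \cite{atlas}, $\aut S$ has a core-free maximal subgroup $M$ of even index such that $M\cap S$ has even order:
\[
\begin{array}{ll|ll|ll}
S&M\cap S&S&M\cap S&S&M\cap S\\ \hline
M_{12}&\psl_2(11)&McL&\psu_3(5)&HN&A_{12}\\
M_{22}&\psl_3(4)&He&\Sp_4(4){:}2&Fi_{24}'&Fi_{23}\\
J_2&\psu_3(3)&Suz&G_2(4)&{}^2F_4(2)'&\psl_2(25)\\
HS&M_{22}&O'N&J_1&&\\
J_3&\psl_2(16){:}2&Fi_{22}&2.\psu_6(2)&&
\end{array}
\]
A Sylow $2$-subgroup of $M$ supplements $S$ and meets it non-trivially. It fixes an even number of cosets of $M$, hence at least two.
\end{proof}

We view $\Omega$ as the set of arcs of a digraph on $\Delta$. By primitivity this digraph is strongly connected, and distinct vertices have distinct sets of in-neighbours.

\begin{lemma}\label{walk}
Let $j\in\{1,2\}$ and $\omega\in\Delta$. The stabilizers in $S$ of the arcs whose initial vertex is the end of a walk of length $j$ from $\omega$ generate $S$. The same holds in the reversed digraph.
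\end{lemma}

\begin{proof}
These stabilizers generate a non-trivial subgroup $J$, normalized by the maximal subgroup $(\aut S)_\omega$. Suppose that $J\ne S$. Then $(\aut S)_\omega$ is the full normalizer of $J$, so $J$ fixes $\omega$. By transitivity, the stabilizer of any arc $(\beta,\gamma)$ fixes every vertex from which $\beta$ can be reached in $j$ steps. It therefore fixes every in-neighbour $\alpha$ of $\beta$; when $j=2$, this is because it fixes all in-neighbours of $\alpha$. So consecutive arcs have equal stabilizers, and by connectedness all arcs do. This common stabilizer is a non-trivial proper normal subgroup of $S$, a contradiction.
\end{proof}

Label $C_5$ so that $v_i$ and $v_j$ are adjacent if and only if $|i-j|\in\{2,3\}$. The non-edges are then $v_1v_2$, $v_2v_3$, $v_3v_4$, $v_4v_5$ and $v_5v_1$. Give $v_1,\dots,v_5$ the colours $3,1,1,2,3$.

\begin{prop}\label{five}
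Let $L$ be a $2$-generated monolithic group with non-abelian socle $N=S^n$. If $|N|$ is large enough, then $C_5$ has a realization in $L$ that is triangular modulo $N$.
\end{prop}

\begin{proof}
Choose a triangle $(t_1,t_2,t_3)$ of $L/N$, with $t_3=1$ if $L/N$ is cyclic. We look for $f(v)$ in the coset $t_{\chi(v)}$. There are three cases.

\smallskip
\noindent a) \emph{$S$ has large rank.} Apply Proposition \ref{rank}.

\smallskip
\noindent b) \emph{$S$ has bounded rank and large order.} Then $S$ is of Lie type over a large field. Let $\Delta$ be the set of its Borel subgroups, and let $\Omega$ be as in Lemma \ref{borel}. Five independent uniform elements of $\Delta$ are pairwise opposite with probability at least $1/2$. In each coordinate choose, independently and uniformly, five pairwise opposite Borel subgroups indexed by $\mathbb Z/5\mathbb Z$. This gives points $\omega_0,\dots,\omega_4$ of $\Delta^n$. Given these, choose the $f(v_i)$ independently, with $f(v_i)$ attached to $(\omega_{i-1},\omega_i)\in\Omega^n$.

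The ends of each non-edge fix a common point of $\Delta^n$. The ends of an edge involve four distinct indices. In each coordinate the corresponding element of $\Omega\times\Omega$ takes any value with probability at most $2/|\Delta|^4\le2/|\Omega|^2$. By Lemmas \ref{largeS} and \ref{borel}, all five edges generate with positive probability once $|S|$ is large.

\smallskip
\noindent c) \emph{$S$ has bounded order and $n$ is large.} Take $\Delta$ and $\Omega$ from Lemma \ref{orbital}. In each coordinate choose, independently, a uniformly random walk of length $5$ in the digraph $\Omega$. This gives $\omega_0,\dots,\omega_5\in\Delta^n$. Given these, choose the $f(v_i)$ independently and uniformly among the elements of the prescribed cosets that fix $\omega_{i-1}$ and $\omega_i$.

For $1\le i\le4$ the elements $f(v_i)$ and $f(v_{i+1})$ both fix $\omega_i$. The elements $f(v_1)$ and $f(v_5)$ lie in the coset $t_3$, which does not generate $L/N$ because $L/N\ne1$. For an edge, the two arcs involved are separated by a walk of length $1$ or $2$. So Lemma \ref{walk} supplies the hypothesis of Lemma \ref{fixedS}, and all five edges generate with probability tending to $1$.
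\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Use the notation of Subsection \ref{arb} with $X=C_5$. Every non-abelian chief factor $A$ of $G$ is isomorphic to the socle $N$ at some crown step. If $|A|$ is large enough, this step is large, and Propositions \ref{five} and \ref{reduce} give a $5$-hole in $\Gamma(G)$. So if there is no $5$-hole, the non-abelian chief factors have bounded order, and their centralizers have bounded index. A $2$-generated group has boundedly many subgroups of bounded index. Hence the intersection of these centralizers has bounded index. It is a normal subgroup of $G$ with no non-abelian chief factor, so it is soluble.
\end{proof}

\section{Other forbidden graphs}\label{other}

\begin{proof}[Proof of Theorem \ref{three}]
Suppose that $X$ is $3$-colourable; we may assume that it is twin-free. If $G$ has a composition factor of large enough rank, then this factor occurs in the socle $N$ at a large step. Propositions \ref{rank} and \ref{reduce} give a realization of $X$ in $G$. This proves (2). If $\delta_G(A)>\max\{d,B'\}$, consider the last step containing a non-Frattini chief factor equivalent to $A$. It is a crown step with $k=\delta_G(A)$, so it is large and Proposition \ref{reduce} applies. This proves (3).

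Conversely, for each $k$ and each large enough simple group $S$, the group $G=S^k\times C_2\times C_2$ is $2$-generated. Colour its elements by their images in $C_2\times C_2$. The elements with trivial image are isolated, so $\Gamma(G)$ is $3$-colourable. Thus (2) and (3) both fail if $X$ is not $3$-colourable.
\end{proof}

To prove Theorem \ref{bip} we use each large step to delete a single edge.

\begin{lemma}\label{delete}
Let $Y$ be a finite graph with three distinguished edges, and suppose that no independent set meets all three. Let $L$ be a $2$-generated monolithic primitive group whose socle $N$ is large enough in terms of $|Y|$. Then every morphism $\bar f\colon Y\to L/N$ lifts to a map under which one distinguished edge fails to generate $L$ and every other edge generates $L$.
\end{lemma}

\begin{proof}
Let $N=S^n$ be non-abelian and let $uv$ be any distinguished edge. We choose an $S$-space $\Delta$ according to the three cases in the proof of Proposition \ref{five}: the set $\Delta_1$ of Lemma \ref{tuples}, the set of Borel subgroups, or the set of Sylow $2$-subgroups. In the second case $\Delta$ is $Q$-dense, with $Q$ the order of the Weyl group. Choose $\omega\in\Delta^n$ uniformly. Let $f(u)$ and $f(v)$ be random elements fixing $\omega$, as in Lemma \ref{largeS} in the first two cases and as in Lemma \ref{fixedS} in the third. Lift the other vertices uniformly. Every other edge has at most one end in $\{u,v\}$. By the same two lemmas, with $|\Omega_2|=1$, it generates with probability tending to $1$.

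Now let $L=V\rtimes H$, and regard $\bar f$ as a map to $H$. Put
\[
r(u)=\dim V-\dim\{z\in\der(H,V)\mid z(\bar f(u))=0\}.
\]
For an edge $uw$, map a basis $x,y$ of $F$ to $\bar f(u),\bar f(w)$. Then $r(u)=\dim(W_x+Z)/Z$, so $r(u)+r(w)\ge m$. The vertices with $r<m/2$ therefore form an independent set, and some distinguished edge $uv$ avoids it. Put $f(u)=\bar f(u)$ and $f(v)=\bar f(v)$, both in $H$, and lift the other vertices uniformly. By \eqref{m}, any other edge fails with probability at most $q^{-m/2}\le|V|^{-1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bip}]
We may assume that $X$ is twin-free. Let $X'$ and $X''$ be its parts, and let $h$ be the number of non-edges between them. In Subsection \ref{arb}, take $B$ large enough for Lemma \ref{delete} to hold for graphs with $3|X|$ vertices.

Suppose that $\Gamma(G)$ is $X$-free. By Proposition \ref{reduce}, every large step has $k<d$. At a small step $D\cap K=1$, so the small steps contain at most $\log_2B'$ chief factors in total. It therefore suffices to show that there are fewer than $3h+3$ large steps. Assume the contrary.

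Let $Y$ be the complete tripartite graph whose $i$-th colour class is the disjoint union of a copy $X_i'$ of $X'$ and a copy $X_i''$ of $X''$, where $i\in\mathbb Z/3\mathbb Z$. We call the three sets $X_i'\cup X_{i+1}''$ the \emph{pieces} of $Y$. Each piece becomes a copy of $X$ after $h$ of its edges are deleted.

The quotient of $G$ reached after the third large step has a triangle none of whose entries generates it. This is clear if it is not cyclic. If it is cyclic, its order has at least three prime divisors, and we use the three cyclic shifts of $(1,g,g^{-1})$ in three of its Sylow subgroups. This triangle defines an admissible morphism of $Y$. Under any lift of it, two vertices of the same colour fail to generate.

We now pass through the remaining steps. At Frattini and small steps we apply Lemma \ref{step}. At a large step, if no piece has yet become a copy of $X$, we distinguish in each piece an edge that is still to be deleted. No independent set meets all three distinguished edges. Indeed, no edge between different pieces is ever deleted, so three independent vertices from different pieces would have the same colour, and no colour occurs in all three pieces.

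Apply Lemma \ref{delete} to the induced morphism into $L/N$, and delete the edge that fails. By Lemma \ref{lift}, the resulting morphism of the smaller graph lifts from $L$ to $L_k$. Its common lift with the previous morphism is admissible. The deleted edge fails to generate at this step and at all later ones.

After at most $3h$ further large steps one piece has become a copy of $X$, and our map restricts to a realization of it. By Lemma \ref{step} this lifts to $G$, a contradiction.
\end{proof}

\begin{rem}\label{sharp}
The graphs $\Gamma(\psl_2(p))$, with $p>5$ prime, have no arbitrarily large induced matchings. Hence the orders of the composition factors cannot be bounded in Theorem \ref{three} or Theorem \ref{bip}.
\end{rem}

\begin{proof}
By Dickson's theorem, a proper subgroup of $\psl_2(p)$ is metabelian or has exponent dividing $60$. So $x,y\in\mathrm{SL}_2(p)$ fail to generate modulo the centre if and only if $w(x,y)^{120}=1$ for all $w\in F''$. These are polynomial equations over $\mathbb Z$ in the matrix entries. By Hilbert's basis theorem finitely many of them suffice, independently of $p$. Given an induced matching with edges $x_iy_i$, choose one of these polynomials $P_i$ with $P_i(x_i,y_i)\ne0$. Then $P_i(x_i,y_j)=0$ for $j\ne i$. So the $P_i(x_i,\cdot)$ are linearly independent polynomials of bounded degree in four variables, and their number is bounded.
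\end{proof}

\end{document}
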